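\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Na}{\mathcal{N}_1}
\newcommand{\Nb}{\mathcal{N}_2}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Equal-strength vs hierarchical recall in Blume--Emery--Griffiths and Ghatak--Sherrington neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hebbian networks of Blume--Emery--Griffiths (BEG) and Ghatak--Sherrington type can recall many diluted patterns at once. At medium load they have been studied by assuming equal recall amplitudes and a Gaussian cross-talk noise. Here we use no ansatz. For every spin $S$ and every sublinear load we compute the pressure, with an error uniform in the dilution, and we prove that ergodicity breaks continuously at $\beta_c=3S/(S+1)$. With finitely many patterns, the BEG network leaves the ergodic phase in serial mode if the pattern activity exceeds $1/5$, and in parallel mode if it is below $1/5$. At medium load and extreme dilution the pressure is a maximum over the \emph{law} of the Mattis magnetizations, and the noise is compound Poisson. Equal-strength recall is the equilibrium just below the critical temperature and never at low temperature. The number of distinct amplitudes diverges as the temperature vanishes, except possibly in one interval of loads for $S=1$. For binary neurons the equilibrium law is unique and has finitely many atoms, and equal-strength recall ceases to be the equilibrium while it is still linearly stable.
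\end{abstract}

\section{Introduction}

Since the works of Hopfield \cite{Hop} and of Amit, Gutfreund and Sompolinsky \cite{AGS}, associative memory has been studied through the equilibrium states of a Hebbian cost function. For $N$ binary neurons and $K=o(N)$ undiluted patterns these states are understood rigorously \cite{Koch,ST,BGP}. The free energy at $K\propto N$ has recently been identified as well \cite{Ali,CCM}. In these works the law of a pattern entry is fixed.

When only a fraction $a$ of the entries is non-blank, several patterns can be recalled together \cite{Multi}. If $a\to0$ with $Ka$ of order one, their number diverges. For binary neurons this \emph{medium load} regime was analysed by Agliari, Annibale, Barra, Coolen and Tantari \cite{Medium} and by Bartolucci and Annibale \cite{BA}. These papers found the non-Gaussian cross-talk noise. The second also found that symmetric recall becomes linearly unstable at low temperature, and proposed a hierarchical state to replace it. Both use the methods of theoretical physics. They describe stationary states and their local stability, and they do not prove which state the Gibbs measure selects.

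Albanese, Alessandrelli, Barra and Cirillo \cite{AABC} extended the study of parallel recall to Blume--Emery--Griffiths (BEG) networks \cite{BV} and to their Ghatak--Sherrington (GS) version, whose neurons have $2S+1$ states. At medium load they assume that the order parameters self-average, give all recalled patterns the same amplitude, and replace the cross-talk by Gaussian variables. The outcome is equal-strength recall down to zero temperature. They also describe ergodicity breaking as generically discontinuous.

Our purpose is to determine the equilibrium of the same networks without these assumptions. We obtain the following results.
\begin{itemize}
\item The pressure is given by a mean-field formula up to $O(\sqrt{K/N})$, uniformly in $a$ (Theorem~\ref{t:mf}).
\item Ergodicity breaks exactly at $\beta_c=3S/(S+1)$, and the equilibrium transition is always continuous (Theorem~\ref{t:erg}).
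\item At low load, an explicit activity $a_S$ separates serial from parallel recall near $\beta_c$ (Theorem~\ref{t:low}).
\item At medium load the pressure is a maximum over probability laws, and the empirical law of the magnetizations approaches the maximizers (Theorem~\ref{t:med}).
\item Equal-strength recall holds in a temperature window that does not depend on the load (Theorem~\ref{t:equal}). It fails at low temperature for every $S$ and every load (Theorem~\ref{t:hier}).
\item For binary neurons the variational problem is strictly concave. This gives a necessary and sufficient condition for equal-strength recall, which is stricter than linear stability (Theorem~\ref{t:bin}).
\end{itemize}
These results prove the picture of \cite{AABC} near the critical temperature as far as equal amplitudes are concerned. They correct it on the law of the noise, the low-temperature phase and the order of the transition. We do not treat the high storage regime.

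Sec.~\ref{s:gen} defines the networks. Sec.~\ref{s:sub} contains the results valid at all sublinear loads. Secs.~\ref{s:low} and \ref{s:med} treat the low and medium load regimes. Three longer proofs are in the appendices.

\section{Generalities}\label{s:gen}

\subsection{The BEG and GS neural networks}

\begin{definition}[Neurons and patterns]
Fix $S\in\{\frac12,1,\frac32,\dots\}$ and let $\Omega=\{-1+j/S:\ j=0,\dots,2S\}$. Let $\zeta$ be uniform on $\Omega\setminus\{0\}$, with moments $\nu_2=\E\zeta^2$ and $\nu_4=\E\zeta^4$. The entries $\xi_i^\mu$, $i\le N$, $\mu\le K$, are independent. Each is a copy of $\zeta$ with probability $a\in(0,1)$ and is $0$ otherwise. We set
\[
\Na=\E(\xi_i^\mu)^2=a\nu_2,\qquad \eta_i^\mu=(\xi_i^\mu)^2-\Na,\qquad \Nb=\E(\eta_i^\mu)^2=a\nu_4-a^2\nu_2^2 .
\]
\end{definition}

\begin{definition}[Order parameters, Hamiltonian and pressure]
For $\sigma\in\Omega^N$ let
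\[
m_\mu=\frac1{N\Na}\sum_i\xi_i^\mu\sigma_i,\qquad M_\mu=\frac1{N\Nb}\sum_i\eta_i^\mu\sigma_i^2,\qquad
u(\sigma)=\big(\sqrt{\Na}\,m_\mu,\sqrt{\Nb}\,M_\mu\big)_{\mu\le K}\in\R^{2K}.
\]
The Hamiltonian and the quenched pressure are
\[
\mathcal H(\sigma)=-\frac N2|u(\sigma)|^2,\qquad
\mathcal A_{N,K,a}(\beta)=\frac1N\E\log\mathcal Z,\qquad \mathcal Z=\sum_\sigma e^{-\beta\mathcal H(\sigma)} .
\]
The average over both the Gibbs measure and the patterns is written $\langle\cdot\rangle$. Convergence in probability refers to this joint law.
\end{definition}

This is the GS network of \cite{AABC}. For $S=1$ it is the BEG network. For $S=\frac12$ the $M_\mu$ do not depend on $\sigma$, and the Gibbs measure is that of the pattern-diluted Hopfield network.

\subsection{The single-neuron problem}

Let
\[
F(x,y)=\log\sum_{s\in\Omega}e^{xs+ys^2},\qquad F_0=F(0,0)=\log(2S+1),
\]
and let $\omega_{x,y}$ be the corresponding average over $s$. The function $F$ is convex and even in $x$. Its derivatives of every positive order are bounded, with $|\nabla F|\le\sqrt2$ and $\|\nabla^2F\|\le2$. Put
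\[
v=\omega_{0,0}(s^2)=\frac{S+1}{3S},\qquad w=\omega_{0,0}(s^4)-v^2,\qquad
\kappa_1=\frac{2v^2-w}{24},\qquad \kappa_2=\frac{w^2}{8(v-w)} .
\]
Note that $w<v$. Define
\[
R(x,y)=F_0+vy+\frac v2(x^2+y^2)-F(x,y).
\]
The cumulant expansion at the origin gives
\begin{equation}\label{e:R}
R(x,y)=\kappa_1x^4-\frac w2x^2y+\frac{v-w}2y^2+O\big((x^2+|y|)^3\big).
\end{equation}
The next global inequality, proved in Appendix~\ref{a:R}, turns expansions near the critical point into statements about equilibrium.

\begin{lemma}\label{l:R}
For every $S$ we have $\kappa_1>\kappa_2$, and there is $\kappa>0$ such that
\[
R(x,y)\ge\kappa\,\frac{(x^2+y^2)^2}{1+x^2+y^2}\qquad\text{for all }(x,y)\in\R^2 .
\]
\end{lemma}

\section{Pressure and ergodicity breaking at sublinear load}\label{s:sub}

\subsection{The pressure}

\begin{definition}[Mean-field functional]
For $z=(z_\mu,\tilde z_\mu)_{\mu\le K}\in\R^{2K}$, the fields at a generic site are
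\[
X_z=\sum_\mu\frac{z_\mu\xi^\mu}{\sqrt{\Na}},\qquad Y_z=\sum_\mu\frac{\tilde z_\mu\eta^\mu}{\sqrt{\Nb}} .
\]
They are centred, and $\E X_z^2+\E Y_z^2=|z|^2$. We set
\[
\Phi(z)=\E F(\beta X_z,\beta Y_z)-\frac\beta2|z|^2,\qquad \Phi^*=\max\Phi,\qquad \Delta=\Phi^*-\Phi .
\]
\end{definition}

\begin{theorem}\label{t:mf}
For all $S$, $a$, $\beta$ and $K\le N$ we have $\mathcal A_{N,K,a}\ge\Phi^*$ and
\[
\mathcal A_{N,K,a}-\Phi^*+\frac12\big\langle\Delta(u(\sigma))\big\rangle\le(102\beta+4)\sqrt{K/N}.
\]
\end{theorem}

The proof needs two lemmas. Define the self-consistency map
\[
\Theta z=\frac1\beta\nabla_z\E F(\beta X_z,\beta Y_z)
=\left(\frac{\E[\xi^\mu\omega(s)]}{\sqrt{\Na}},\ \frac{\E[\eta^\mu\omega(s^2)]}{\sqrt{\Nb}}\right)_{\mu\le K},\qquad \omega=\omega_{\beta X_z,\beta Y_z}.
\]

\begin{lemma}\label{l:theta}
We have $|\Theta z|\le1$ and $\Phi(\Theta z)\ge\Phi(z)+\frac\beta2|\Theta z-z|^2$. Consequently $|\Theta z-z|^2\le2\Delta(z)/\beta$ and $|z|^2\le2+4\Delta(z)/\beta$.
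\end{lemma}

\begin{proof}
Let $q=\E\omega(s^2)$. Bessel's inequality gives $|\Theta z|^2\le\E[\omega(s)^2]+\mathrm{Var}\,\omega(s^2)\le q+q(1-q)\le1$. The function $f(z)=\E F(\beta X_z,\beta Y_z)$ is convex, so $f(\Theta z)\ge f(z)+\beta\,\Theta z\cdot(\Theta z-z)$. This rearranges to the second claim.
\end{proof}

Let $X_z^i,Y_z^i$ be the fields built from the entries at site $i$, and let $\Phi_N(z)=\frac1N\sum_iF(\beta X^i_z,\beta Y^i_z)-\frac\beta2|z|^2$.

\begin{lemma}\label{l:fluct}
For $\lambda>0$, the variable $\mathcal R=\sup_z[\Phi_N(z)-\Phi(z)-\lambda|z|^2]$ satisfies $\E\mathcal R\le2\pi\beta^2K/(\lambda N)$.
\end{lemma}

The proof, by standard symmetrization and Gaussian comparison \cite{LT}, is in Appendix~\ref{a:fluct}. It uses only second moments of the entries, which explains the uniformity in $a$.

\begin{proof}[Proof of Theorem~\ref{t:mf}]
Since $\frac12|u|^2\ge u\cdot z-\frac12|z|^2$, we have $\mathcal Z\ge e^{N\Phi_N(z)}$ for every $z$. Hence $\mathcal A_{N,K,a}\ge\Phi^*$.

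For the upper bound, write the Hubbard--Stratonovich representation and a tilted version of it:
\[
\mathcal Z=\Big(\frac{\beta N}{2\pi}\Big)^{K}\int e^{N\Phi_N(z)}dz,\qquad
\mathcal Z'=\Big(\frac{\beta N}{2\pi}\Big)^{K}\int e^{N\Phi_N(z)+N\Delta(z)/2}dz .
\]
Put $\varepsilon=\sqrt{K/N}$ and $\lambda=\beta\varepsilon/16$. Lemma~\ref{l:theta} gives $2\lambda|z|^2\le\beta\varepsilon/4+\Delta(z)/2$, so
\[
\Phi_N(z)+\tfrac12\Delta(z)\le\Phi^*+\mathcal R+\tfrac14\beta\varepsilon-\lambda|z|^2 .
\]
Integrating over $z$ and applying Lemma~\ref{l:fluct},
\[
\frac1N\E\log\mathcal Z'\le\Phi^*+\big(32\pi+\tfrac14\big)\beta\varepsilon+\varepsilon^2\log\frac8\varepsilon\le\Phi^*+(101\beta+3)\varepsilon .
\]
Under the normalized integrand of $\mathcal Z$, the vector $z$ has the law of $u(\sigma)+g/\sqrt{\beta N}$, where $g$ is an independent standard Gaussian vector. The function $f$ is $\beta$-Lipschitz, so $\E_g\Delta(z)\ge\Delta(u)-\sqrt{2\beta}\,\varepsilon$. Jensen's inequality now gives
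\[
\frac1N\E\log\mathcal Z'\ge\mathcal A_{N,K,a}+\tfrac12\langle\Delta(u)\rangle-(\beta+1)\varepsilon .\qedhere
\]
\end{proof}

\subsection{Ergodicity breaking}

\begin{theorem}\label{t:erg}
Let $\beta_c=1/v=3S/(S+1)$. There are $C,\varepsilon_0>0$, depending only on $S$, such that the following holds for all $K$ and $a$.
\begin{enumerate}
\item[(i)] If $\beta\le\beta_c$, the only maximizer of $\Phi$ is $z=0$, and $\Phi^*=F_0$.
\item[(ii)] If $\beta>\beta_c$, then $\Phi^*-F_0\ge C^{-1}(v-1/\beta)^2\min(1,Ka)$.
\item[(iii)] If $\beta_c<\beta<\beta_c+\varepsilon_0$, every maximizer has $|z|^2\le C(\beta-\beta_c)$, and $\Phi^*-F_0\le C(\beta-\beta_c)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=\beta^2|z|^2$. The function $t\mapsto t^2/(1+t)$ is convex, so Lemma~\ref{l:R} and Jensen's inequality give
\begin{equation}\label{e:landau}
\Phi(z)-F_0=\Big(v-\frac1\beta\Big)\frac t2-\E R(\beta X_z,\beta Y_z)\le\Big(v-\frac1\beta\Big)\frac t2-\frac{\kappa t^2}{1+t}.
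\end{equation}
This proves (i). At a maximizer the left side is non-negative. For $\beta>\beta_c$ this forces $t/(1+t)\le(v-1/\beta)/(2\kappa)$, which proves (iii).

For (ii), let $k=\nu_4/(a\nu_2^2)$ be the kurtosis of an entry. Take $\beta z_\mu=\sqrt{t/K}$ and $\tilde z_\mu=0$. Then $\E(\beta X_z)^4\le t^2(3+k/K)$. By \eqref{e:R} and the quadratic growth of $R$, we have $R(x,0)\le C'x^4$ for all $x$. Insert these bounds in the equality in \eqref{e:landau} and optimize over $t$.
\end{proof}

\begin{remark}
Let $K/N\to0$ with $Ka$ bounded away from zero. By Theorems~\ref{t:mf} and \ref{t:erg}, the pressure tends to $F_0$ exactly when $\beta\le\beta_c$, and its excess over $F_0$ is of order $(\beta-\beta_c)^2$ just beyond $\beta_c$. The equilibrium transition is therefore of second order at every dilution, contrary to the closing remark of \cite[Sec.~4.2]{AABC}. For the BEG network, $\beta_c=3/2$.
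\end{remark}

\section{Serial versus parallel processing in the low load regime}\label{s:low}

Fix $K\ge2$ and $a$. The function $\Delta$ is continuous and coercive, so by Theorem~\ref{t:mf} the vector $u(\sigma)$ approaches the set of maximizers of $\Phi$ in probability. We identify these maximizers near $\beta_c$.

\begin{theorem}\label{t:low}
Let
\[
a_S=\frac{\nu_4}{\nu_2^2}\,\frac{\kappa_1-\kappa_2}{3\kappa_1-\kappa_2},\qquad\text{so that}\quad a_{1/2}=\frac13,\quad a_1=\frac15 .
\]
For $a\ne a_S$ and all $\beta>\beta_c$ close enough to $\beta_c$, every maximizer of $\Phi$ has the following form.
\begin{enumerate}
\item[(i)] If $a>a_S$, exactly one pair $(z_\mu,\tilde z_\mu)$ is non-zero (serial recall).
\item[(ii)] If $a<a_S$, then $|z_1|=\dots=|z_K|>0$ and $\tilde z_1=\dots=\tilde z_K$ (equal-strength parallel recall).
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x_\mu=\beta z_\mu$ and $y_\mu=\beta\tilde z_\mu$. By Theorem~\ref{t:erg}, the maximizers are non-zero and tend to $0$ as $\beta\downarrow\beta_c$. At $\beta=\beta_c$, Eqs.~\eqref{e:R} and \eqref{e:landau} give
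\[
\Phi-F_0=-\kappa_1\Big[3|x|^4+(k-3)\sum_\mu x_\mu^4\Big]+\frac w2\sqrt{k-1}\sum_\mu x_\mu^2y_\mu-\frac{v-w}2|y|^2+O\big((|x|^2+|y|)^3\big).
\]
For $\beta$ near $\beta_c$, the function $\Phi$ is thus strictly concave in $y$ on a fixed product of small balls. By the implicit function theorem it has there a unique maximizer $y(x)$, analytic in $(x,\beta)$, with $y(0)=0$.

The function $\Phi(x,y(x))$ is even in each $x_\mu$. It is therefore a symmetric analytic function $P_\beta$ of the variables $t_\mu=x_\mu^2$, and
\[
P_{\beta_c}(t)=F_0-3\kappa_1\Big(\sum_\mu t_\mu\Big)^2+\Gamma\sum_\mu t_\mu^2+O(|t|^3),
\]
where
\[
\Gamma=\kappa_2(k-1)-\kappa_1(k-3)=(3\kappa_1-\kappa_2)(1-a_S/a).
\]
Near $(t,\beta)=(0,\beta_c)$, the second derivative of $P_\beta$ along $e_\mu-e_\nu$ has the sign of $\Gamma$.

If $\Gamma>0$, a maximizer cannot have two positive coordinates $t_\mu,t_\nu$. If $x_\nu=0$, then $y_\nu(x)=0$: indeed $\partial_{y_\nu}\Phi$ vanishes whenever $x_\nu=y_\nu=0$, because $\eta^\nu$ is centred and then independent of the fields. This proves (i).

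If $\Gamma<0$ and $t_\mu\ne t_\nu$, replacing both by their mean strictly increases $P_\beta$, by symmetry and strict concavity along that segment. Hence all $t_\mu$ are equal, and by uniqueness of $y(x)$ so are all $y_\mu$. This proves (ii).

Finally, $\kappa_2=0$ for $S=\frac12$, while $(\kappa_1,\kappa_2)=(\frac1{36},\frac1{72})$ for $S=1$.
\end{proof}

For binary neurons, the role of the kurtosis goes back to \cite{AGS}, and $1/3$ is the linear stability threshold of \cite{BA}. The activity term of the BEG network lowers the threshold to $1/5$.

\section{Parallel processing in the medium load regime}\label{s:med}

We now let $K/N\to0$, $a\to0$ and $Ka\to c\in(0,\infty)$. This includes the scaling $a=N^{-\gamma}$, $K=\tilde\alpha N^\gamma$ of \cite{AABC}, with $c=\tilde\alpha$, for every $\gamma\in(0,1)$. The number of non-blank entries at a site then tends to a Poisson variable of mean $c$. Since this number does not diverge, the central limit theorem does not apply to the cross-talk.

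\subsection{The pressure and the law of the magnetizations}

\begin{definition}[Poisson functional]
Let $\rho$ be a law on $[0,\infty)\times\R$ with finite second moment. Take, all independent, a Poisson variable $n$ of mean $c$, marks $(m_j,M_j)$ with law $\rho$, and copies $\zeta_j$ of $\zeta$. Set
\begin{gather*}
X=\sum_{j=1}^n\zeta_jm_j,\qquad Y=\sum_{j=1}^n\zeta_j^2M_j-c\nu_2\int M\,d\rho,\\
\|\rho\|^2=\E X^2+\E Y^2=c\int(\nu_2m^2+\nu_4M^2)\,d\rho,\\
\cP(\rho)=\E F(\beta X,\beta Y)-\frac\beta2\|\rho\|^2,\qquad \cP^*(\beta,c)=\sup_\rho\cP(\rho).
\end{gather*}
A maximizer is an \emph{equilibrium law}. The \emph{levels} of $\rho$ are the points in the support of its $m$-marginal.
\end{definition}

\begin{theorem}\label{t:med}
For $a\le\frac12$ and $K\le N$,
\[
\big|\mathcal A_{N,K,a}(\beta)-\cP^*(\beta,Ka)\big|\le C_\beta\big(\sqrt{K/N}+\sqrt a\big),
\]
where $C_\beta$ depends only on $\beta$. Equilibrium laws exist. In the medium load regime $\mathcal A_{N,K,a}\to\cP^*(\beta,c)$, and the Wasserstein-2 distance from
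\[
\rho_\sigma=\frac1K\sum_\mu\delta_{(|m_\mu(\sigma)|,M_\mu(\sigma))}
\]
to the set of equilibrium laws tends to zero in probability.
\end{theorem}

The proof rests on a Lindeberg-type replacement.

\begin{lemma}\label{l:poi}
Let $J_1,\dots,J_K$ be square-integrable random vectors in $\R^2$, and let $d\in\R^2$. Let $U$ be $d$ plus the sum over $\mu$ of $n_\mu$ copies of $J_\mu$, all variables being independent. Changing the law of the $n_\mu$ from Bernoulli$(a)$ to Poisson$(a)$ changes $\E F(\beta U)$ by at most $3\beta^2a^2\sum_\mu\E|J_\mu|^2$.
\end{lemma}

\begin{proof}
Change one $n_\mu$ at a time, and condition on the other summands. Both versions of the $\mu$-th summand have the same mean. Hence only the first-order Taylor remainder matters, and on a sum of $l$ copies its expectation is at most $\beta^2l^2\E|J_\mu|^2$ in absolute value. The probabilities of $n_\mu=1$ differ by $a-ae^{-a}\le a^2$. In the Poisson case, $\E[n_\mu^2;n_\mu\ge2]=a+a^2-ae^{-a}\le2a^2$.
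\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:med}]
First take $c=Ka$. For $z=(\sqrt{\Na}m_\mu,\sqrt{\Nb}M_\mu)_\mu$, let $\rho_z$ be the empirical law of the pairs $(|m_\mu|,M_\mu)$. Then $(1-a)\|\rho_z\|^2\le|z|^2\le\|\rho_z\|^2$. Lemma~\ref{l:poi}, with $J_\mu=(\zeta m_\mu,\zeta^2M_\mu)$, gives
\begin{equation}\label{e:approx}
|\Phi(z)-\cP(\rho_z)|\le(3\beta^2+\beta)\,a\,\|\rho_z\|^2 .
\end{equation}
Maximizers of $\Phi$ satisfy $|z|=|\Theta z|\le1$, so $\Phi^*\le\cP^*+C_\beta a$.

Conversely, $\cP(\rho)\le F_0+\sqrt2\beta\|\rho\|-\frac\beta2\|\rho\|^2$, so only laws with $\|\rho\|^2\le8$ matter. Draw the $K$ pairs $(m_\mu,M_\mu)$ independently from such a law. The centring term $a\nu_2\sum_\mu M_\mu$ of $Y_z$ has variance at most $a\|\rho\|^2$. Replace it by its mean, and apply Lemma~\ref{l:poi} with the random pairs included in the $J_\mu$. This yields
\[
\Phi^*\ge\E\Phi(z)\ge\cP(\rho)-\beta\sqrt a\,\|\rho\|-3\beta^2a\|\rho\|^2 .
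\]
Thus $|\Phi^*-\cP^*|\le C_\beta\sqrt a$, and Theorem~\ref{t:mf} gives the stated bound.

Since $\E|\xi^\mu|\le a\sqrt{\nu_2}$, $\E|\eta^\mu|\le2a\nu_2$ and $\Nb\ge a\nu_4/2$, every law $\rho_{\Theta z}$ is carried by the box
\[
Q=[0,\nu_2^{-1/2}]\times[-4\nu_2/\nu_4,\,4\nu_2/\nu_4].
\]
Apply \eqref{e:approx} to maximizers of $\Phi$ with $a=c/K\to0$. It follows that $\cP^*$ is also the supremum over laws on $Q$. These laws form a compact set. Expanding in $n$ and using dominated convergence, we see that $\cP$ is jointly continuous in $(c,\rho)$ on it. Hence the supremum is attained and is continuous in $c$, and $\mathcal A_{N,K,a}\to\cP^*(\beta,c)$.

Finally, $\Delta(u)\to0$ in probability by Theorem~\ref{t:mf}. By Lemma~\ref{l:theta}, $\Delta(\Theta u)\to0$ and $|u-\Theta u|\to0$. The first limit, together with \eqref{e:approx} and compactness, shows that $\rho_{\Theta u}$ approaches the set of equilibrium laws. The second gives
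\[
W_2(\rho_\sigma,\rho_{\Theta u})^2\le\frac{|u-\Theta u|^2}{K\min(\Na,\Nb)}\to0 .\qedhere
\]
\end{proof}

\begin{remark}
Marks at the origin do not affect $(X,Y)$, so $\cP^*$ is non-decreasing in $c$. For $K\propto N^\delta$ and $a=N^{-\gamma}$, with $\delta,\gamma\in(0,1)$, the pressure therefore tends to $\sup_c\cP^*(\beta,c)$ if $\delta>\gamma$. It tends to $F_0$ if $\delta<\gamma$, because $\|\rho\|^2=O(c)$ for laws on $Q$.
\end{remark}

The next lemma strengthens the self-consistency equations to a global condition. Here $\zeta$ is independent of $(X,Y)$, and $q=\E\,\omega_{\beta X,\beta Y}(s^2)$.

\begin{lemma}\label{l:kkt}
Every point in the support of an equilibrium law $\rho$ is a global maximizer on $\R^2$ of
\[
\psi_\rho(m,M)=\E F\big(\beta(X+\zeta m),\beta(Y+\zeta^2M)\big)-\beta\nu_2qM-\frac\beta2(\nu_2m^2+\nu_4M^2).
\]
In particular it lies in $Q$ and, with $\omega'=\omega_{\beta(X+\zeta m),\beta(Y+\zeta^2M)}$, it solves
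\begin{equation}\label{e:self}
\nu_2m=\E[\zeta\,\omega'(s)],\qquad \nu_4M=\E[\zeta^2\omega'(s^2)]-\nu_2q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_t=(1-t)\rho+t\rho'$, and expand $\cP(\rho_t)$ in $n$. Since $F$ is Lipschitz, the series can be differentiated term by term. By the identity $l\,\mathbb P(n=l)=c\,\mathbb P(n=l-1)$, differentiating the law of the marks produces one extra mark. Differentiating the centring of $Y$ produces the term in $q$. Hence
\begin{equation}\label{e:var}
\frac d{dt}\cP(\rho_t)\Big|_{t=0^+}=c\int\psi_\rho\,d(\rho'-\rho).
\end{equation}
Taking point masses for $\rho'$ gives $\psi_\rho\le\int\psi_\rho\,d\rho$ on the half-plane. As $\psi_\rho$ is continuous and even in $m$, the first claim follows. Eq.~\eqref{e:self} is $\nabla\psi_\rho=0$, and it implies $m\le\nu_2^{-1/2}$ and $|M|\le\nu_2/\nu_4$.
\end{proof}

\subsection{Equal-strength recall near the critical temperature}

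\begin{theorem}\label{t:equal}
There is $\beta_1>\beta_c$, depending only on $S$, such that for all $c>0$ and $\beta\in(\beta_c,\beta_1)$ every equilibrium law is a point mass $\delta_{(m,M)}$ with $m>0$.
\end{theorem}

\begin{proof}
Eq.~\eqref{e:landau} holds for $\cP$ with $t=\beta^2\|\rho\|^2$. Hence equilibrium laws satisfy $\|\rho\|^2\le C(\beta-\beta_c)$, uniformly in $c$. Use the variables $(x,y)=(\beta m,\beta M)$. As $\beta\downarrow\beta_c$, the function $\psi_\rho$ and each of its derivatives converge, uniformly on compact sets and in $c$ and $\rho$, to those of
\[
\psi_0(x,y)=F_0-\E R(\zeta x,\zeta^2y).
\]
By Lemma~\ref{l:R}, the origin is the only maximizer of $\psi_0$. By Lemma~\ref{l:kkt}, the support of $\rho$ therefore shrinks to the origin.

We have $\partial_y^2\psi_0(0,0)=-\nu_4(v-w)<0$. So on a fixed small rectangle, $\psi_\rho$ has for each $x$ a unique maximizer $y(x)$, which is interior. The even function $\hat\psi(x)=\psi_\rho(x,y(x))$ converges in $C^4$ to the corresponding function for $\psi_0$. By \eqref{e:R}, that function equals
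\[
F_0-\nu_4(\kappa_1-\kappa_2)x^4+O(x^6).
\]
Hence $\hat\psi^{(4)}<0$ on a fixed interval $[0,r]$ once $\beta$ is close to $\beta_c$. Since $\hat\psi'(0)=\hat\psi'''(0)=0$, the derivative $\hat\psi'$ is strictly concave on $[0,r]$ and vanishes at $0$. Thus $\hat\psi$ has exactly one maximizer in $[0,r]$, and $\rho$ is a point mass.

Take $\beta_1\le4$, which is possible because $\beta_c<3$. If $m=0$, the bound $\partial_y^2F\le\frac14$ gives $\cP(\rho)\le F_0+(\beta^2/8-\beta/2)\|\rho\|^2\le F_0$. But $\cP^*>F_0$, by Theorem~\ref{t:erg}(ii) with $a=c/K\to0$. Hence $m>0$.
\end{proof}

\begin{remark}[BEG model]
Let $n_\pm$ be independent Poisson variables of mean $c/2$, and put $Z=n_+-n_-$ and $n=n_++n_-$. For $S=1$ and a point mass, \eqref{e:self} becomes
\[
m=\E\,\omega_{\beta m(1+Z),\,\beta M(1+n-c)}(s),\qquad
M=\E\big[\omega_{\beta m(1+Z),\,\beta M(1+n-c)}(s^2)-\omega_{\beta mZ,\,\beta M(n-c)}(s^2)\big].
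\]
The equations of \cite[Sec.~4.2.1]{AABC} result from replacing $(Z,n-c)$ by two independent Gaussians of variance $c$. That replacement removes the sites where the signals of different patterns cancel exactly. These ties govern the low-temperature phase.
\end{remark}

\subsection{Hierarchical recall at low temperature}

\begin{theorem}\label{t:hier}
Fix $S$ and $c>0$.
\begin{enumerate}
\item[(i)] For all large $\beta$, no equilibrium law has the equal-strength form $(1-p)\delta_{(0,0)}+p\,\delta_{(m,M)}$ with $p\in[0,1]$.
\item[(ii)] Suppose that $S\ne1$ or $c\notin(\frac12,2)$. Then the least number of levels of an equilibrium law tends to infinity as $\beta\to\infty$.
\item[(iii)] Suppose that $S$ is a half-integer, and let $D=10S^2(2S+1)e^c/c$. At every $\beta$, the $m$-marginal of an equilibrium law gives mass at most $D/\beta$ to each interval of length $1/\beta$. In particular there are at least $\beta/D$ levels.
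\end{enumerate}
\end{theorem}

For integer $S$ a neuron can resolve a tie by taking the value $0$, and a separate argument is needed. Let
\[
G(x,y)=\max_{s\in\Omega}(xs+ys^2),\qquad \cE(\rho)=\E G(X,Y)-\tfrac12\|\rho\|^2 .
\]
A \emph{ground law} is a law on $Q$ that maximizes $\cE$ among all laws with finite second moment. The following lemma is proved in Appendix~\ref{a:ground}.

\begin{lemma}\label{l:ground}
Let $S$ be an integer. No ground law has the equal-strength form. If $S\ge2$ or $c\notin(\frac12,2)$, no ground law has finitely many levels.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:hier}]
Let $S$ be a half-integer, so that $|s|\ge1/(2S)$ on $\Omega$. Conditioning on $|s|$ gives
\[
\partial_x^2F(x,y)\ge\omega_{x,y}\big(s^2\sech^2(xs)\big)\ge\frac{\sech^2x}{4S^2}.
\]
At a point $(m,M)$ of the support, Lemma~\ref{l:kkt} gives $\partial_m^2\psi_\rho\le0$, that is,
\[
\beta\,\E\big[\zeta^2\,\partial_x^2F\big(\beta(X+\zeta m),\beta(Y+\zeta^2M)\big)\big]\le\nu_2 .
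\]
Keep only the event $n=1$, $\zeta_1=-\zeta$, $|m_1-m|\le1/\beta$. On it $\beta|X+\zeta m|\le1$, so
\[
\frac{\beta\,ce^{-c}}{4S^2(2S+1)\cosh^21}\ \mathbb P\big(|m_1-m|\le1/\beta\big)\le1 .
\]
An interval of positive mass contains a level, and $4\cosh^21<10$. This proves (iii), and with it (i) and (ii) for half-integer $S$.

Let $S$ be an integer. We have $0\le\cP/\beta-\cE\le F_0/\beta$, and $\cE$ is continuous on the compact set of laws on $Q$. So every limit point of equilibrium laws, as $\beta\to\infty$, is a ground law. The equal-strength laws on $Q$ form a closed set, and so do the laws with at most $L$ levels. Lemma~\ref{l:ground} now gives (i) and (ii).
\end{proof}

\subsection{Binary neurons}

For $S=\frac12$ we have $F(x,y)=y+\log2\cosh x$ and $\beta_c=1$. Eq.~\eqref{e:self} gives $M=0$, so we regard $\rho$ as a law of $m$ alone. Up to a constant,
\[
\psi_\rho(m)=\E\log\cosh\beta(X+m)-\tfrac\beta2m^2 .
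\]
Let $Z=n_+-n_-$ as above. Its law is $p_j=\mathbb P(Z=j)=e^{-c}I_j(c)$, where $I_j$ is the modified Bessel function.

\begin{theorem}\label{t:bin}
Let $S=\frac12$, $c>0$ and $\beta>1$.
\begin{enumerate}
\item[(i)] The equilibrium law is unique. It is the only law $\rho$ carried by the global maximizers of $\psi_\rho$.
\item[(ii)] Its number of levels is finite and at least $\beta ce^{-c}/5$. Zero is not a level, so all but $o(K)$ patterns are recalled.
\item[(iii)] The equation $m=\E\tanh\beta m(1+Z)$ has a unique positive root $m_*$. Recall has equal strength if and only if $m_*$ is a global maximizer of
\[
m\mapsto\E\log\cosh\beta(m+m_*Z)-\tfrac\beta2m^2 .
\]
\item[(iv)] There is a largest $\beta$ with equal-strength recall, say $\beta_*$, and $\beta_*<e^c/I_1(c)$. The linear stability condition
\begin{equation}\label{e:stab}
\beta\,\E\sech^2\beta m_*(1+Z)<1
\end{equation}
of \cite{BA} still holds on an interval to the right of $\beta_*$.
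\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the classical representation
\[
\log\cosh x=\int_0^\infty(1-\cos tx)\,\varpi(t)\,dt,\qquad \varpi(t)=\frac1{t\sinh(\pi t/2)} .
\]
It gives
\[
\cP(\rho)=\log2+\int_0^\infty\big(1-\phi_\rho(\beta t)\big)\varpi(t)\,dt-\frac{\beta c}2\int m^2d\rho,\qquad
\phi_\rho(t)=\exp\Big(-c\int(1-\cos tm)\,d\rho\Big),
\]
where $\phi_\rho$ is the characteristic function of $X$. The exponent is affine in $\rho$ and continuous in $t$, and it determines $\rho$. Hence $\cP$ is strictly concave. This gives uniqueness, and by \eqref{e:var} it makes the condition of Lemma~\ref{l:kkt} sufficient.

(ii) The function $\log\cosh$ is holomorphic, with bounded derivative, on the strip $|\mathrm{Im}\,x|<\pi/4$. So $\psi_\rho$ is real analytic. It tends to $-\infty$, and hence has finitely many maximizers. (Smith \cite{Smith} used analyticity in this way for capacity-achieving channel inputs.) The lower bound is Theorem~\ref{t:hier}(iii).

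Next,
\[
\psi_\rho''(m)=\beta^2\int_0^\infty t^2\varpi(t)\phi_\rho(\beta t)\cos(\beta tm)\,dt-\beta .
\]
Since $\phi_\rho>0$, this function has a strict global maximum at $m=0$. As $\cP^*>F_0$, there is a level $m>0$, and $\psi_\rho'(m)=\psi_\rho'(0)=0$. By Rolle's theorem $\psi_\rho''$ vanishes somewhere in $(0,m)$. Hence $\psi_\rho''(0)>0$, and $0$ is not a maximizer.

(iii) For odd $f$,
\begin{equation}\label{e:odd}
\E f(1+Z)=\sum_{j\ge1}(p_{j-1}-p_{j+1})f(j),\qquad p_{j-1}-p_{j+1}=\frac{2j}c\,p_j>0 .
\end{equation}
So $m\mapsto\E\tanh\beta m(1+Z)$ is bounded and strictly concave on $[0,\infty)$, with slope $\beta$ at $0$. It has a unique positive fixed point, which is continuous in $\beta$. The criterion follows from (i) and (ii).

(iv) The third derivative of $\log\cosh$ is odd and is negative on $(0,\infty)$. By \eqref{e:odd}, $\psi_\rho'''(m_*)<0$ for $\rho=\delta_{m_*}$. If $m_*$ is a maximizer, we must therefore have the strict inequality $\psi_\rho''(m_*)<0$, which is \eqref{e:stab}. The term $Z=-1$ alone then gives $\beta p_1<1$.

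The set of $\beta>1$ with equal-strength recall is thus bounded. It is non-empty by Theorem~\ref{t:equal} and closed in $(1,\infty)$ by (iii). So it has a maximum $\beta_*$. Inequality \eqref{e:stab} holds at $\beta_*$, and by continuity it holds nearby.
\end{proof}

\section{Conclusions and outlooks}

At medium load, the order parameter of the BEG and GS networks is the law of the Mattis magnetizations, and the temperature decides whether this law is a point mass. The networks are ergodic up to $\beta_c=3S/(S+1)$. They then pass continuously into a phase where all but $o(K)$ patterns are recalled with one amplitude, and they leave that phase at lower temperature. For binary neurons the number of levels is always finite but is unbounded, so it changes infinitely many times as the temperature goes to zero.

Several questions remain open. For $S=1$ and $\frac12<c<2$ we excluded equal-strength recall at low temperature, but we did not prove that the number of levels diverges. For $S\ge1$ we did not prove that the equilibrium law is unique, or that it has finitely many levels at every positive temperature. The exact growth rate of the number of levels is unknown. Finally, the error term $\sqrt{K/N}$ confines our method to sublinear loads, so finite connectivity requires other tools.

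\appendix

\section{Proof of Lemma~\ref{l:R}}\label{a:R}

Put $h=1/S$. The moments of the uniform law on $\Omega$ give
\[
v=\frac{1+h}3,\qquad r:=\frac{\omega_{0,0}(s^4)}v=\frac{3+3h-h^2}5,\qquad
\bar w:=\frac wv=\frac{4+4h-3h^2}{15},\qquad 2v-\bar w=\frac{6+6h+3h^2}{15}.
\]

\emph{Step 1: $\kappa_1>\kappa_2$.} This inequality is $(2v-\bar w)(1-\bar w)>3\bar w^2$. It is clear for $h=2$, where $\bar w=0$. For $h<\frac13$ it follows from $2v-\bar w\ge\frac32\bar w$ and $0<\bar w<\frac13$. For $\frac13\le h\le1$ it follows from $2v-\bar w\ge\frac53\bar w$ and $0<\bar w\le\frac{16}{45}$.

The leading part of \eqref{e:R} is therefore a positive definite quadratic form in $(x^2,y)$. This gives the claimed bound near the origin. At infinity, $R\sim\frac v2(x^2+y^2)$. It remains to prove $R>0$ off the origin, and for this it suffices that the origin be the only critical point.

\emph{Step 2: bounds on $y$.} Let $(x,y)$ be a critical point with $x\ge0$. Write $\omega=\omega_{x,y}$, $m=\omega(s)$ and $q=\omega(s^2)$. Then $m=vx$ and $q=v+vy$.

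The function $q_0(y)=\omega_{0,y}(s^2)$ has $q_0(0)=v$ and $0\le q_0'\le\frac14$. As functions of $s^2$, $\cosh(xs)$ is non-decreasing and $e^{-x^2s^2/2}\cosh(xs)$ is non-increasing. Chebyshev's association inequality gives $q_0(y)\le q\le q_0(y+x^2/2)$. Since $v>\frac14$, the first inequality excludes $y<0$. The second then gives
\begin{equation}\label{e:y}
0\le y\le\frac{3x^2}{2(1+4h)} .
\end{equation}
So it suffices to exclude $x>0$. In that case $m>0$. Moreover $\omega(s^3)\ge rm$, again by Chebyshev's inequality, because $e^{ys^2}\sinh(xs)/s$ increases with $s^2$.

\emph{Step 3: summation by parts.} Let $\pi(s)$ be the weights of $\omega$. Let $t$ run over the midpoints of consecutive points of $\Omega$, and put
\[
\tau(t)=(1+h/2)^2-t^2,\qquad W(t)=\pi(t+h/2)+\pi(t-h/2).
\]
We have $\tau(s\pm h/2)=3v-s^2\mp hs$, and $\tau$ vanishes at $\pm(1+h/2)$. With $p=hx/2$, it follows that
\[
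2hm=\sum_t\tau(t)\big[\pi(t+h/2)-\pi(t-h/2)\big]=\sum_t\tau(t)W(t)\tanh(p+hyt).
\]
Let $\theta=\tanh(p)/p$ and $g(d)=\theta(p+d)-\tanh(p+d)$. For $d\ge0$ we have $g(d)\ge0$ and
\[
g(d)+g(-d)=2\tanh p-\frac{2\sinh2p}{\cosh2p+\cosh2d}\ge0 .
\]
Also $W(t)\ge W(-t)$ for $t\ge0$. Pairing $t$ with $-t$ shows that $\sum_t\tau(t)W(t)g(hyt)\ge0$. Therefore
\[
\frac{2m}\theta\le\frac12\sum_t\tau(t)W(t)(x+2yt)=\omega\big((3v-s^2)(x+2ys)-h^2ys\big)\le2m+my\,(6v-1-h^2-2r),
\]
where we used $x(3v-q)=2m-my$. Dividing by $m$,
\begin{equation}\label{e:final}
2(p\coth p-1)\le\frac y5(1-h)(3h-1).
\end{equation}

\emph{Step 4: contradiction.} The left side of \eqref{e:final} is positive, so $\frac13<h<1$. By \eqref{e:y} and $(1-h)(3h-1)\le h^2$, the right side is at most $\frac9{70}h^2x^2$. On the other hand, $x\le1/v$ gives $p\le\frac34$, and then $p\coth p\ge1+\frac{p^2}3-\frac{p^4}{45}\ge1+\frac3{10}p^2$. So the left side is at least $\frac3{20}h^2x^2>\frac9{70}h^2x^2$. \qed

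\section{Proof of Lemma~\ref{l:fluct}}\label{a:fluct}

Write $f_i(z)=F(\beta X_z^i,\beta Y_z^i)$. Let $\epsilon_i$ be random signs and $g_i,g_i'$ standard Gaussians, all independent. Symmetrization, followed by Jensen's inequality with $\E|g_i|=\sqrt{2/\pi}$, gives
\[
\E\mathcal R\le\E\sup_z\Big[\frac2N\sum_i\epsilon_if_i(z)-\lambda|z|^2\Big]\le\E\sup_z\Big[\frac{\sqrt{2\pi}}N\sum_ig_if_i(z)-\lambda|z|^2\Big].
\]
The Sudakov--Fernique inequality \cite{Chat} states that, of two Gaussian processes with the same mean function, the one whose increments have larger variances has the larger expected supremum. We apply it conditionally on the patterns, using
\[
(f_i(z)-f_i(z'))^2\le2\beta^2\big[(X_z^i-X_{z'}^i)^2+(Y_z^i-Y_{z'}^i)^2\big].
\]
Define $V\in\R^{2K}$ by $V\cdot z=\frac1N\sum_i(g_iX_z^i+g_i'Y_z^i)$, so that $\E|V|^2=2K/N$. Then
\[
\E\mathcal R\le\E\sup_z\big[2\sqrt\pi\beta\,V\cdot z-\lambda|z|^2\big]=\frac{\pi\beta^2}\lambda\E|V|^2=\frac{2\pi\beta^2K}{\lambda N}.
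\]
This is the claimed bound. \qed

\section{Proof of Lemma~\ref{l:ground}}\label{a:ground}

Let $S$ be an integer, and let $\rho$ be a ground law with finitely many levels. Note that $G(x,y)=|x|+y$ for $y\ge0$.

\emph{Step 1: ties have probability zero.} Take an extra independent mark $(m_0,M_0)$, and put $X'=X+\zeta m_0$ and $Y'=Y+\zeta^2M_0$. Vary $\rho$ as in \eqref{e:var}, towards the law of $(|m_0+\epsilon|,M_0)$. The centring of $Y$ does not change, so no derivative of $G$ is needed. Adding the inequalities obtained for $\epsilon$ and $-\epsilon$,
\[
\E\big[G(X'+\zeta\epsilon,Y')+G(X'-\zeta\epsilon,Y')-2G(X',Y')\big]\le\nu_2\epsilon^2 .
\]
The integrand is non-negative by convexity, and it equals $2|\zeta\epsilon|$ when $X'=0$ and $Y'\ge0$. Letting $\epsilon\to0$,
\begin{equation}\label{e:tie}
\mathbb P(X'=0,\ Y'\ge0)=0 .
\end{equation}

\emph{Step 2: $M$ is negative.} Suppose that $\rho(M>0)>0$. Then some set $\{m\}\times[\epsilon,\infty)$ with $\epsilon>0$ has positive mass. With positive probability, $n=2j-1$, all $2j$ marks lie in this set, and $\zeta,\zeta_1,\dots,\zeta_n$ equal $\pm1$ and sum to zero. For large $j$ this contradicts \eqref{e:tie}.

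Hence $b:=-M\ge0$ almost surely, and
\[
Y=\vartheta-\sum_{j=1}^n\zeta_j^2b_j,\qquad \vartheta=c\nu_2\int b\,d\rho .
\]
Now take $n=1$, $\zeta=-\zeta_1=1/S$ and both marks on the same level. Then \eqref{e:tie} forces
\begin{equation}\label{e:b}
b>S^2\vartheta/2\qquad\text{almost surely}.
\end{equation}
In particular $b>0$. Integrating \eqref{e:b} gives $c\nu_2S^2<2$, which is a contradiction if $S=1$ and $c\ge2$.

\emph{Step 3: reversing $M$.} Define $\ell(x,y)=\min_{s\in\Omega,\,s\ge0}[(1-s)x+s^2y]$ for $x,y\ge0$. This function is non-decreasing in both variables and vanishes when $xy=0$. With $y_\pm=\max(\pm y,0)$,
\[
G(x,y)=|x|+y_+-\ell(|x|,y_-).
\]
Reversing the sign of $M$ turns $(X,Y)$ into $(X,-Y)$. By Step 2 the reversed law is not a ground law, so its value of $\cE$ is strictly smaller. Since $\E Y_+=\E Y_-$, this means
\begin{equation}\label{e:flip}
\E\,\ell(|X|,Y_-)<\E\,\ell(|X|,Y_+).
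\end{equation}
By \eqref{e:b}, only the event $n=1$, $|\zeta_1|=1/S$ contributes to the right side, and on it $Y_+<\vartheta$.

If $S\ge2$, the event $n=1$, $|\zeta_1|=2/S$ has the same probability. For the same mark it doubles $|X|$, and it has $Y_-=4b_1/S^2-\vartheta>\vartheta$. This contradicts \eqref{e:flip}.

\emph{Step 4: $S=1$ and $c\le\frac12$.} Here $G(X,Y)=(|X|+Y)_+\le\vartheta+\sum_j(m_j-b_j)_+$. Hence
\[
\cE(\rho)\le c\int\Big[\max(m,b)-\frac{m^2+b^2}2\Big]d\rho\le\frac c2 .
\]
For a trial law $\delta_{(m,M)}$, the bound $G(X,Y)\ge(|X|+Y)\mathbf 1_{n\ge1}$ gives $\E G\ge m\E|Z|+Mce^{-c}$. The terms $n\le3$ give $\E|Z|\ge ce^{-c}(1+c/2+c^2/4)$. Optimizing over $m$ and $M$,
\[
\max\cE\ge\frac c2\,e^{-2c}\Big[1+\Big(1+\frac c2+\frac{c^2}4\Big)^2\Big].
\]
The factor multiplying $c/2$ decreases with $c$, and at $c=\frac12$ it equals $697/(256e)>1$. This is a contradiction, and the second claim of the lemma is proved. By adding marks at the origin we also obtain $\max\cE>\frac14$ for all $c\ge\frac12$.

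\emph{Step 5: $S=1$, $\frac12<c<2$, and $\rho$ of equal-strength form.} By \eqref{e:b}, $\rho=\delta_{(m,-b)}$ with $b>0$. Thus $X=mZ$ and $Y=b(c-n)$. If $c\le1$, the right side of \eqref{e:flip} vanishes, which is impossible. So let $1<c<2$.

Since $G(x,y+d)\le G(x,y)+d_+$, optimality under a small decrease of $b$ gives $cb\le\E(c-n)_+=c^2e^{-c}$. Since $G$ is homogeneous, optimality under a rescaling of $(m,b)$ gives $\cE(\rho)=c(m^2+b^2)/2$. If $m<b$, then
\[
\cE(\rho)<c^3e^{-2c}\le\frac{27}{8e^3}<\frac14,
\]
which contradicts Step 4. Hence $m\ge b$.

For $S=1$ we have $\ell(x,y)=\min(x,y)$. The right side of \eqref{e:flip} is at most $be^{-c}c(c-1)$. The terms $n=2,3,4$ show that the left side is at least
\[
be^{-c}\Big[\frac{c^2}4(2-c)+\frac{c^3}6+\frac{5c^4}{96}\Big].
\]
The left side minus the right side is therefore at least $bce^{-c}\big(1-\frac c2-\frac{c^2}{12}+\frac{5c^3}{96}\big)$. This polynomial decreases on $[1,2]$ and equals $\frac1{12}$ at $c=2$. So the difference is positive, which contradicts \eqref{e:flip}. \qed

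\end{document}
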